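\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Obstructions to fully non-linear elliptic equations on complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a concave fully non-linear elliptic equation can be solved on a flat complex torus, for an arbitrary background form and right hand side. The only obstructions come from linear complex foliations. For a class of operators containing the Hessian quotients they come from complex subtori, so on a simple torus these equations are always solvable. The growth condition defining this class is sharp. In particular, subvarieties do not govern the solvability of general concave equations, even for K\"ahler data and constant right hand side.
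\end{abstract}

\maketitle

\section{Introduction}

Let $M=\mathbf{C}^n/\Lambda$ be a complex torus with $n\geq2$, let $\alpha$ be a Hermitian metric, and let $\chi$ be a smooth real $(1,1)$-form, which need not be closed. Write $\chi_u=\chi+\ddbar u$. Given a smooth function $h$, we look for a function $u$ and a constant $c$ such that
\begin{equation}\label{eq:main}
F(\chi_u)=h+c.
\end{equation}
Here $F(A)=f(\lambda(A))$, and $\lambda_1(A)\leq\dots\leq\lambda_n(A)$ are the eigenvalues of $A$ with respect to $\alpha$. The function $f$ is smooth and symmetric on an open convex symmetric cone $\Gamma\subsetneq\mathbf{R}^n$ containing the positive orthant, and
\begin{itemize}
\item[(i)] $f$ is concave and $f_i>0$ for each $i$,
\item[(ii)] $f$ tends to $-\infty$ at every point of $\partial\Gamma$,
\item[(iii)] $f(t\lambda)\to\infty$ as $t\to\infty$, for each $\lambda\in\Gamma$.
\end{itemize}
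We call $A$ admissible if $\lambda(A)\in\Gamma$, and $u$ admissible if $\chi_u$ is. Solutions are always smooth and admissible. The main examples are $\log(\sigma_k/\sigma_l)$ on the cone $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$, and
\[
f^{(p)}(\lambda)=-\frac1p\log\sum_i\lambda_i^{-p}\quad\text{on }\Gamma_n,\qquad p>0.
\]
The case $p=1$ is the $J$-equation. Throughout the paper we assume one of the following:
\begin{itemize}
\item[(A)] $\alpha$ is translation invariant and $f$ is arbitrary;
\item[(B)] $f=f^{(p)}$ and $\alpha$ is arbitrary.
\end{itemize}

Sz\'ekelyhidi~\cite{Sz} proved a priori estimates for such equations on any compact Hermitian manifold, provided that a $\mathcal{C}$-subsolution exists. He asked for geometric conditions producing one, and expected that for a large class of equations they would be conditions on subvarieties, as in Demailly--P\u{a}un~\cite{DP}. Our conditions are expressed by the following notion.

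\begin{defn}
Let $W\subset\mathbf{C}^n$ be a complex subspace. A smooth function $u$ is a \emph{subsolution along $W$ at level $h$} if at each point $x$ of its domain there is an admissible form $A$ with $A|_W=\chi_u(x)|_W$ and $F(A)>h(x)$.
\end{defn}

Only derivatives along $W$ are involved, so this also makes sense for a function on a translate of a subtorus tangent to $W$. A $\mathcal{C}$-subsolution is a single function which is a subsolution along all hyperplanes at once. Our first result says that the hyperplanes can be treated one at a time.

\begin{thm}\label{thm:leaves}
Equation \eqref{eq:main} has a solution if and only if there are a constant $c_0$ and an admissible $\overline u$ with $F(\chi_{\overline u})\leq h+c_0$, such that for each complex hyperplane $W\subset\mathbf{C}^n$ there is a subsolution along $W$ at level $h+c_0$ on $M$.
\end{thm}

The leaves of a linear foliation are usually not closed. Whether such leaves can obstruct depends on how fast $f$ saturates as an eigenvalue grows. Consider the condition
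\begin{itemize}
\item[(Q)] for each compact $I\subset\mathbf{R}$ there is $c_I>0$ such that $f_i(\lambda)\geq c_I(1+|\lambda_i|)^{-3}$ for all $i$, whenever $f(\lambda)\in I$.
\end{itemize}
It holds for all Hessian quotients, and for $f^{(p)}$ exactly when $p\leq2$.

\begin{thm}\label{thm:tori}
Suppose that $\Gamma=\Gamma_k$ for some $k$, and that \textup{(Q)} holds. Then \eqref{eq:main} has a solution if and only if there are $c_0$ and an admissible $\overline u$ with $F(\chi_{\overline u})\leq h+c_0$, such that each translate $Y$ of a complex subtorus, $0<\dim Y<n$, carries a subsolution along $TY$ at level $h+c_0$.
\end{thm}

No other subvariety needs to be tested. A torus is \emph{simple} if it has no complex subtorus of dimension strictly between $0$ and $n$. Very general tori and very general polarized abelian varieties are simple. On these the subsolution hypothesis disappears.

\begin{cor}\label{cor:quot}
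Let $M$ be simple, $\alpha$ translation invariant, and $1\leq l<k\leq n$. For every $k$-positive form $\chi$ and every smooth $h$, there are a constant $c$ and a $k$-positive $\chi_u$ with
\[
\chi_u^k\wedge\alpha^{n-k}=e^{h+c}\,\chi_u^l\wedge\alpha^{n-l}.
\]
\end{cor}

The exponent in (Q) cannot be improved.

\begin{thm}\label{thm:sharp}
Let $f=f^{(p)}$.
\begin{itemize}
\item[(a)] If $p\leq2$ and $M$ is simple, then \eqref{eq:main} is solvable for all Hermitian metrics $\alpha,\chi$ and all $h$.
\item[(b)] If $p>2$, then on every $M$ there are translation invariant metrics $\alpha,\chi$ and a smooth $h$ for which \eqref{eq:main} has no solution.
\item[(c)] If $p>2$ and $n\geq3$, then on every $M$ there are K\"ahler metrics $\alpha,\chi$ for which $F(\chi_u)=c$ has no solution, whatever the constant $c$.
\end{itemize}
\end{thm}

A very general torus has no proper subvarieties of positive dimension. So (c) shows that a criterion in terms of subvarieties cannot hold for the whole class of equations in \cite{Sz}. The obstruction in (b) and (c) is a Levi-flat real hypersurface.

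For the $J$-equation a numerical criterion was conjectured by Lejmi--Sz\'ekelyhidi~\cite{LS} and proved on toric manifolds by Collins--Sz\'ekelyhidi~\cite{CS}. The general case is due to Chen~\cite{Ch}, Datar--Pingali~\cite{DaP} and Song~\cite{So}. Hessian quotient equations and related polynomial equations were treated recently by Chen--Nie--Xu~\cite{CNX}, Fu--Zhang--Zhang~\cite{FZZ} and Fu--Li--Zhang--Zhang~\cite{FLZZ}; see also Fang--Ma~\cite{FM}. These works concern closed forms on K\"ahler manifolds, and rest on intersection numbers. For general $f$, $\chi$ and $h$ no such numbers are available. The closest result in that generality is due to Guo--Song~\cite{GS}, who characterize solvability by a $\mathcal{C}$-subsolution at the sup-slope. We use their way of starting the continuity method from a supersolution. Our positive results go beyond this only on tori: the proof uses translations, and we do not obtain a criterion on arbitrary manifolds.

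The method is as follows. If there is no $\mathcal{C}$-subsolution, then duality, in the manner of Sullivan~\cite{Su} and Lamari~\cite{La}, gives a measure which is stationary for a degenerate diffusion. We compare this measure with its translates, as Evans--Gomes~\cite{EG} do for Mather measures. It follows that the Hessians of approximate subsolutions blow up on it, while their Laplacians along the diffusion stay bounded in $L^1$. The direction of blowup is then a conserved quantity, and this produces a linear foliation.

Section~\ref{sec:sub} sets up the duality and Section~\ref{sec:est} contains the estimates. The foliation is constructed in Section~\ref{sec:blowup}, and in Section~\ref{sec:tori} we show that under (Q) it can be chosen with closed leaves. The existence results are proved in Section~\ref{sec:exist} and the examples are given in Section~\ref{sec:ex}.

\section{Subsolutions}\label{sec:sub}

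Recall from \cite{Sz} that a smooth function $u$ is a $\mathcal{C}$-subsolution at level $h$ if at each $x$ the set $\{\lambda'\in\lambda(\chi_u)+\Gamma_n:\lambda'\in\Gamma,\ f(\lambda')=h(x)\}$ is bounded. We use two facts from that paper.
\begin{itemize}
\item \cite[Theorem 2]{Sz}: if a $\mathcal{C}$-subsolution exists, then solutions of $F(\chi_u)=h$ with $\sup u=0$ are bounded in $C^{2,\beta}$ in terms of the data and the subsolution. The bound is uniform under small smooth perturbations of $h$.
\item \cite[Lemma 9(a)]{Sz}: each set $\{f>s\}$ contains a translate of $\Gamma$.
\end{itemize}

Fix a translation invariant metric $\omega_0$, equal to $\alpha$ in case (A). Norms, traces and the Laplacian $\Delta$ refer to $\omega_0$. For a Hermitian tensor $P=(P^{i\bar j})$ write $\langle P,A\rangle=P^{i\bar j}A_{i\bar j}$, and set
\[
\cP=\{P:\ \langle P,\omega_0\rangle=1,\ \langle P,A\rangle\geq0\text{ for all admissible }A\}.
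\]
This is a compact set of semipositive tensors, and it does not depend on $x$. Let $\cP_0$ be the subset where $\det P=0$. We say that $P$ is \emph{supported in $W$} if its range lies in $W$. Define
\begin{gather*}
\rho(x,P,s)=\inf\{\langle P,A\rangle:\ A\text{ admissible at }x,\ F(A)>s\},\\
\rho_h(x,P)=\rho(x,P,h(x)),\qquad \tau(x,P)=\rho_h(x,P)-\langle P,\chi(x)\rangle .
\end{gather*}

\begin{lem}\label{lem:rho}
The following hold for $P\in\cP$.
\begin{itemize}
\item[(a)] The function $\rho$ is upper semicontinuous, and is convex and non-decreasing in $s$. Moreover $0\leq\rho\leq N(s)$, where $N(s)\to0$ as $s\to-\infty$.
\item[(b)] A form $A$ is admissible with $F(A)\geq s$ if and only if $\langle P,A\rangle\geq\rho(x,P,s)$ for all $P\in\cP$. If $F(A)>s$, these inequalities are strict.
\item[(c)] The function $\rho_h$ is uniformly Lipschitz in $x$. There are a constant $C_0$ and a bounded Borel covector $\ell(x,P)$ such that
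\[
\tau(x+y,P)\geq\tau(x,P)+\ell(x,P)\cdot y-C_0|y|^2\quad\text{for all }y\in\mathbf{C}^n.
\]
\item[(d)] If $\cP$ has an element of rank at most $d$, then for every admissible $A$ and every subspace $V$ of dimension $m>d$ we have $\tr_VA\geq c\lambda_m(A)\geq0$, with $c>0$ fixed.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the concavity of $f$ and by testing with multiples of $\alpha$. For (b), note that by (ii) the convex set $\{F\geq s\}$ is closed. It contains a translate of the admissible cone, so each linear functional bounded below on it is a non-negative multiple of an element of $\cP$. The set $\{F>s\}$ is open, which gives the strict inequality.

In case (A) the function $\rho$ does not depend on $x$. By (a) its right derivative $\rho'$ in $s$ is bounded for bounded $s$, and
\[
\rho(P,h(x+y))\geq\rho(P,h(x))+\rho'(P,h(x))\,\big(h(x+y)-h(x)\big).
\]
This gives (c). In case (B), H\"older's inequality gives
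\[
\rho=e^s\Big(\sum\pi_i^q\Big)^{1/q},\qquad q=\frac{p}{p+1},
\]
where $\pi_i$ are the eigenvalues of $P^{1/2}\alpha P^{1/2}$. Replace $\alpha$ by $\alpha+zB$, with $-\alpha\leq B\leq\alpha$ and $z\in\mathbf{C}$, $|z|<1/2$. On the range of $P$ the eigenvalues stay bounded and lie in the right half plane, so $\sum\pi_i^q$ is holomorphic and bounded in $z$. By Cauchy's estimates its derivatives with respect to $\alpha$ are bounded independently of $P$. It is also bounded below, so $\tau$ is uniformly $C^2$ in $x$.

Part (d) is clear when $\Gamma=\Gamma_n$. In case (A) the set $\cP$ is convex and unitarily invariant. By averaging, it contains a multiple of the projection onto any $d$-dimensional subspace. Hence $\lambda_1+\dots+\lambda_d\geq0$, and $\tr_VA\geq\lambda_1+\dots+\lambda_m\geq\lambda_m\geq0$.
\end{proof}

Until the end of Section~\ref{sec:tori} we fix $h$ and assume:
\begin{equation}\label{eq:star}
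\text{for each }\epsilon>0\text{ there is an admissible }u\text{ with }F(\chi_u)\geq h-\epsilon.
\end{equation}
For $\phi\in C^2(M)$ let $L\phi(x,P)=\langle P,\ddbar\phi(x)\rangle$. By Lemma~\ref{lem:rho}, for each $t\in(0,1)$ we can choose an admissible $u$, depending on $t$, with
\begin{equation}\label{eq:ut}
Lu\geq\tau-t\ \text{ on }M\times\cP,\qquad \sup_Mu=0.
\end{equation}
Admissibility gives $\Delta u\geq-C$, and so $\|u\|_{L^1}\leq C$. Constants will be independent of $t$.

A finite positive measure $\nu$ on $M\times\cP_0$ is \emph{stationary} if $\int L\phi\,d\nu=0$ for all $\phi$. By \eqref{eq:ut} we then have $\int\tau\,d\nu\leq0$. A \emph{null measure} is a stationary probability measure with $\int\tau\,d\nu=0$. It is \emph{directed by $W$} if $P$ is supported in $W$ almost everywhere. We will use the following observation repeatedly: if a null measure is written as an integral of stationary measures, then almost all of the non-zero ones are null after normalization.

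\begin{prop}\label{prop:dual}
If there is no $\mathcal{C}$-subsolution at level $h$, then there is a null measure. If a null measure is directed by $W$ and carried by $Y\times\cP_0$, where $Y$ is $M$ or a translate of a subtorus tangent to $W$, then $Y$ carries no subsolution along $W$ at level $h$.
\end{prop}

\begin{proof}
Suppose that $v$ is not a $\mathcal{C}$-subsolution at $x$. Then for some $i$ the line $\lambda(\chi_v)+\mathbf{R}e_i$ misses $\{f>h(x)\}$, since otherwise monotonicity would bound the set in the definition. Thus a line $\chi_v+\mathbf{R}B$, with $B\geq0$ of rank one, misses the open convex set $\{F>h(x)\}$. A separating functional gives $P\in\cP$ with $\langle P,B\rangle=0$ and $Lv(x,P)\leq\tau(x,P)$. In particular $P\in\cP_0$.

So if there is no $\mathcal{C}$-subsolution, then
\[
\sup_v\min_\nu\int(Lv-\tau)\,d\nu\leq0,
\]
where $\nu$ ranges over probability measures on $M\times\cP_0$. The integral is affine in each variable and lower semicontinuous in $\nu$. By the minimax theorem a single $\nu$ satisfies $\int(Lv-\tau)\,d\nu\leq0$ for all $v$. This $\nu$ is stationary with $\int\tau\,d\nu\geq0$, so it is null.

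For the second statement, extend a subsolution $v$ along $W$ smoothly to $M$. By Lemma~\ref{lem:rho}(b) we have $Lv>\tau$ almost everywhere, whereas both sides have integral zero.
\end{proof}

\section{Integral estimates}\label{sec:est}

Let $\nu$ be a null measure, and let $u$ be as in \eqref{eq:ut}. Write $p_s$ for the heat kernel of $\Delta$ on $\mathbf{C}^n$, and $u_s=u*p_s$.

\begin{lem}\label{lem:trans}
There is a constant $C_1$ such that the forms
\[
A=\chi_u+t\omega_0,\qquad A_t=\chi+\ddbar u_t+C_1t\omega_0
\]
are admissible with $F\geq h$, and
\begin{gather}
\int\big[\langle P,A(x+y)\rangle-\rho_h(x+y,P)\big]\,d\nu\leq C(|y|^2+t)\quad\text{for all }y,\label{eq:A}\\
\int\big[\langle P,A_t\rangle-\rho_h\big]\,d\nu=C_1t.\label{eq:At}
\end{gather}
Moreover, for each real derivative $\partial^\gamma$ of order $|\gamma|\leq2$,
\begin{equation}\label{eq:L1}
\int|L\,\partial^\gamma u_s|\,d\nu\leq C\qquad\text{for }t\leq s\leq1.
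\end{equation}
\end{lem}

\begin{proof}
Set
\[
D(x,P,y)=\langle P,\ddbar u(x+y)\rangle-\tau(x,P)-\ell(x,P)\cdot y+C_0|y|^2+t.
\]
By Lemma~\ref{lem:rho}(c) and \eqref{eq:ut},
\[
D(x,P,y)\geq\langle P,A(x+y)\rangle-\rho_h(x+y,P)\geq0
\]
for all $P\in\cP$. Stationarity applies to each translate of $u$, so the integrals of $D(\cdot,y)$ and $D(\cdot,-y)$ add up to $2C_0|y|^2+2t$. Both are non-negative, and hence
\begin{equation}\label{eq:D}
\int D(x,P,y)\,d\nu\leq2C_0|y|^2+2t.
\end{equation}
This gives \eqref{eq:A}. Define $C_1$ by $C_1t=t+C_0\int|y|^2p_t\,dy$. Then
\[
\langle P,A_t\rangle-\rho_h=\int Dp_t\,dy\geq0,
\]
and \eqref{eq:At} follows. Lemma~\ref{lem:rho}(b) shows that $A$ and $A_t$ are admissible with $F\geq h$.

Finally, up to sign, $L\partial^\gamma u_s$ is the integral of $\langle P,\ddbar u(x+y)\rangle$ against $\partial^\gamma p_s(y)$. The first factor is $D$ plus a quadratic polynomial in $y$ with bounded coefficients. The polynomial contributes a bounded term. By \eqref{eq:D}, the contribution of $D$ has $L^1(\nu)$-norm at most
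\[
C\int|\partial^\gamma p_s|\,(|y|^2+t)\,dy\leq Cs^{-|\gamma|/2}(s+t)\leq C.\qedhere
\]
\end{proof}

The next lemma is a version of the absolute continuity of invariant measures for non-divergence form operators, which goes back to Papanicolaou--Varadhan~\cite{PV}.

\begin{lem}\label{lem:abp}
Let $W$ be a complex subspace of real dimension $N$, and let $H$ be the closure of its image in $M$. Suppose that $\nu$ is a stationary probability measure directed by $W$ and carried by $Y\times\cP_0$, for a coset $Y$ of $H$. Let $E$ be a Borel set on which $P\geq\kappa>0$ as a tensor on $W$. Then for open $Z\subset Y$,
\[
\nu\big(E\cap\{x\in Z\}\big)\leq C_\kappa|Z|^{1/N},
\]
where $|\cdot|$ is normalized Haar measure.
\end{lem}

\begin{proof}
Push $P\nu$ and $\nu|_E$ forward to $Y$, and mollify both by the same kernel on $H$. We obtain a smooth field $a$ of real symmetric tensors on $W$, and a smooth function $m\geq0$. They satisfy $a\geq c\kappa m$ and $\partial_i\partial_ja^{ij}=0$, and the mean of $\tr a$ is bounded.

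Let $g>0$ be smooth on $Y$, and pull everything back to one leaf, identified with $W$. Let $\phi$ be the convex solution of $\det D^2\phi=g^N$ in $B_{2R}$ with zero boundary values (see \cite{CNS}). Alexandrov's estimate gives
\[
|\phi|\leq K:=CR\|g\|_{L^N(B_{2R})}.
\]
The convex function $\psi=\max\{\phi,K(|w|^2/R^2-2)\}$ equals $\phi$ in $B_R$, and equals the quadratic for $|w|\geq\sqrt2R$. Take a cutoff $\zeta$ supported in $B_{2R}$ and equal to $1$ on $B_{3R/2}$. From $\int a^{ij}(\zeta\psi)_{ij}=0$ and $\Delta\phi\geq g$ we get
\[
c\kappa\int_{B_R}gm\leq\int_{B_R}a^{ij}\phi_{ij}\leq CKR^{-2}\int_{B_{2R}}\tr a .
\]
Divide by $R^N$ and let $R\to\infty$. Averages of continuous functions over $B_R$ converge to their Haar means, so $\int_Ygm\leq C_\kappa\|g\|_{L^N(Y)}$. Now remove the mollification, and let $g$ approximate the characteristic function of $Z$.
\end{proof}

\section{Blowup argument}\label{sec:blowup}

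We first show that when functions with bounded Laplacian along the diffusion become large, their direction is conserved. Write $|\partial\phi|_P^2=P^{i\bar j}\phi_i\phi_{\bar j}$. The estimate \eqref{eq:BG} below is of the type introduced by Boccardo--Gallou\"et~\cite{BG}.

\begin{lem}\label{lem:freeze}
Let $\nu$ be a null measure, and let $V_j:M\to\mathbf{R}^N$ be smooth maps with $\int|LV_j|\,d\nu\leq C$. Then
\begin{equation}\label{eq:BG}
\int(1+|V_j|)^{-3/2}|\partial V_j|_P^2\,d\nu\leq C.
\end{equation}
Compactify $\mathbf{R}^N$ by the sphere of directions. Let $\widehat\nu$ be a weak limit of the images of $\nu$ under $(x,P)\mapsto(x,P,V_j(x))$, and disintegrate its part at infinity as $\int\nu_\xi\,dm(\xi)$, with $\xi\in S^{N-1}$. Then $\nu_\xi$ is a null measure for $m$-almost every $\xi$. If $|V_j|\to\infty$ in measure on a Borel set $E$, then $\int\nu_\xi(E)\,dm=\nu(E)$.
\end{lem}

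\begin{proof}
Take $\theta$ with $\theta''(v)=(1+v^2)^{-3/4}$, so that $\theta'$ is bounded. Applying stationarity to $\sum_a\theta(V_j^a)$ gives \eqref{eq:BG}.

Let $\psi$ be smooth on the sphere, and set $\Psi(v)=\psi(v/|v|)\zeta(|v|/R)$, where $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Then $|D\Psi|\leq C|v|^{-1}$ and $|D^2\Psi|\leq C|v|^{-2}$, and both vanish for $|v|\leq R$. For $\phi\in C^2(M)$, expand $\int L(\phi\,\Psi(V_j))\,d\nu=0$. Using \eqref{eq:BG} and the Cauchy--Schwarz inequality, we get
\[
\Big|\int\Psi(V_j)\,L\phi\,d\nu\Big|\leq C\big(R^{-1}+R^{-1/2}+R^{-1/4}\big).
\]
Letting $j\to\infty$ and then $R\to\infty$, we find
\[
\int\psi(\xi)\Big(\int L\phi\,d\nu_\xi\Big)dm(\xi)=0.
\]
Taking $\phi$ in a countable dense set shows that almost every $\nu_\xi$ is stationary.

The projection of $\widehat\nu$ to $M\times\cP_0$ is $\nu$. The remainder $\nu-\int\nu_\xi\,dm$ is therefore a positive stationary measure, and so almost every $\nu_\xi$ is null. Finally, all the measures in the sequence have the same projection $\nu$. The convergence thus holds against products of a bounded Borel function of $(x,P)$ and a continuous function of $v$. This gives the last statement.
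\end{proof}

\begin{prop}\label{prop:hyper}
If there is a null measure, then there is one directed by a complex hyperplane.
\end{prop}

\begin{proof}
Let $\nu$ be null. We first claim that $\Delta u_t\to\infty$ in measure as $t\to0$. Suppose that $P\in\cP_0$ and $F(B)\geq h(x)$. Choose $B'\geq0$, $B'\neq0$, with $\langle P,B'\rangle=0$. Then $F(B+B')>h(x)$, and so
\[
\langle P,B\rangle=\langle P,B+B'\rangle>\rho_h(x,P).
\]
The difference of the two sides is lower semicontinuous, so it has a positive lower bound on each compact set where $|B|\leq R$. By \eqref{eq:At} it follows that $|A_t|\to\infty$ in measure. Lemma~\ref{lem:rho}(d) with $d=n-1$ gives $|A_t|\leq C\tr A_t$, and the claim follows.

The function $u_t$ might be much larger than its derivatives. To avoid this we use
\[
v=u_t+\int_t^1u_s\,ds,\qquad\text{for which}\qquad \Delta v=\Delta u_t+u_1-u_t.
\]
Here $u_1$ is bounded and $u_s\leq0$. Since $\Delta u\geq-C$, we also have $u_s\geq u_t-C$ for $t\leq s\leq1$. It follows that
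\begin{equation}\label{eq:v}
\Delta v\geq\Delta u_t-C,\qquad |v|\leq2|u_t|+C\leq2\Delta v+C.
\end{equation}
Let $V=(v,Dv,D^2v)$ be the real $2$-jet of $v$. By \eqref{eq:L1} we can apply Lemma~\ref{lem:freeze} along a sequence $t\to0$, and $|V|\to\infty$ in measure. So $m$ is a probability measure.

Write $\xi=(\xi_0,\xi_1,\xi_2)$. By \eqref{eq:v} we have $|\xi_0|\leq C|\xi_2|$ almost everywhere. Thus either $\xi_1$ or a row of $\xi_2$ is a non-zero real covector, which we call $\eta$. From \eqref{eq:BG},
\[
\int_{\{|V|\geq R\}}\frac{|\partial v|_P^2+|\partial Dv|_P^2}{|V|^2}\,d\nu\leq CR^{-1/2}.
\]
The integrand is a continuous function of $P$ and $V/|V|$. In the limit we find that $|\eta^{1,0}|_P=0$ almost everywhere with respect to $\nu_\xi$, for almost every $\xi$. Such a $\nu_\xi$ is a null measure directed by $\ker\eta^{1,0}$.
\end{proof}

\section{Reduction to subtori}\label{sec:tori}

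In this section $\Gamma=\Gamma_k$ and (Q) holds. Our goal is the following.

\begin{prop}\label{prop:closed}
If there is a null measure, then there is one carried by a translate $Y$ of a complex subtorus with $0<\dim Y<n$, and directed by $TY$.
\end{prop}

For a null measure $\nu$ and any admissible $v$ we have
\[
\int\rho_h\,d\nu=\int\langle P,\chi_v\rangle\,d\nu>0.
\]
So $\{\rho_h>0\}$ has positive measure. On this set (Q) gives a quantitative form of the first step of Proposition~\ref{prop:hyper}.

\begin{lem}\label{lem:gain}
Given $\kappa>0$ there is $c>0$ with the following property. If $P\in\cP$ has rank at most $d<n$, if $\rho_h(x,P)\geq\kappa$, and if $F(B)\geq h(x)$, then
\[
\langle P,B\rangle-\rho_h(x,P)\geq c\,(1+\lambda_{d+1}(B))^{-2}.
\]
\end{lem}

\begin{proof}
Let $s=h(x)$. Subtracting a multiple of $\alpha$ from $B$, we may assume that $F(B)=s$. Write $\lambda=\lambda(B)$, and note that $\lambda_{d+1}\geq0$ by Lemma~\ref{lem:rho}(d). Put $\lambda'=\lambda+(1+\lambda_{d+1})e_{d+1}$. Integrating (Q) along the segment from $\lambda$ to $\lambda'$, with $I=[\min h,\max h+1]$, gives
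\[
f(\lambda')\geq s+\delta,\qquad \delta=c(1+\lambda_{d+1})^{-2}.
\]
Let $\pi_1\geq\dots\geq\pi_n$ be the eigenvalues of $P$ with respect to $\alpha$. Since $\pi_{d+1}=0$,
\[
\langle P,B\rangle\geq\sum\pi_i\lambda_i=\sum\pi_i\lambda_i'\geq\rho(x,P,s+\delta).
\]
Choose $s_0<\min h$ with $N(s_0)\leq\kappa/2$. By convexity, $\rho(x,P,s+\delta)-\rho(x,P,s)$ is at least $\delta\kappa/(2(s-s_0))$.
\end{proof}

We also need a fact about the G\aa rding cones.

\begin{lem}\label{lem:face}
Let $\xi\neq0$ be a Hermitian form in $\overline{\Gamma_j}$. Consider the non-zero tensors $P$ which are non-negative on $\Gamma_j$ and satisfy $\langle P,\xi\rangle=0$. Either they are all proportional, or they are all supported in $\ker\xi$.
\end{lem}

\begin{proof}
We may assume that $\sigma_j(\xi)=0$, since otherwise $\xi$ is an interior point and there are no such $P$. If $\sigma_{j-1}(\xi)>0$, then near $\xi$ the cone is given by $\sigma_j>0$, and $D\sigma_j(\xi)$ has positive trace. The supporting hyperplane at $\xi$ is then unique.

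If $\sigma_{j-1}(\xi)=0$, then two consecutive coefficients of the real-rooted polynomial $\prod(z+\lambda_i(\xi))$ vanish. This forces all the later ones to vanish too. All coefficients are then non-negative, so $\xi\geq0$. Since $P\geq0$, it is supported in $\ker\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $W$ have the least dimension $d$ among subspaces directing a null measure. Then $0<d<n$ by Proposition~\ref{prop:hyper}. Let $H$ be the closure of the image of $W$ in $M$. If $\psi$ is a function on $M/H$ and $P$ is supported in $W$, then $L(\psi\phi)=\psi L\phi$. So disintegrating over $M/H$ gives stationary measures. We may therefore choose a null measure $\nu$ directed by $W$ and carried by a single coset $Y=x_0+H$. It remains to show that $TH=W$.

\medskip
\noindent\textbf{Step 1.} \emph{Almost everywhere on $\{\rho_h>0\}$ the tensor $P$ has rank $d$.}

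Otherwise, for some $\kappa>0$ the set $E=\{\rho_h\geq\kappa,\ \operatorname{rank}P\leq d-1\}$ has positive measure. By \eqref{eq:At} and Lemma~\ref{lem:gain}, $\lambda_d(A_t)\to\infty$ in measure on $E$. By the min-max principle the same holds for the norm of $V=A_t|_W$. We apply Lemma~\ref{lem:freeze} to $V$, using \eqref{eq:L1}. Since $\langle P,A_t\rangle$ is bounded in $L^1(\nu)$, we have $\langle P,\xi\rangle=0$ in the limit. Choose $\xi$ such that $\nu_\xi$ is null, $\nu_\xi(E)>0$, and $\langle P,\xi\rangle=0$ holds $\nu_\xi$-almost everywhere.

In case (B) we have $\xi\geq0$, so $\nu_\xi$ is directed by $\ker\xi\subsetneq W$. This contradicts the choice of $d$.

In case (A) let $j=k-(n-d)$. The restrictions to $W$ of forms in $\Gamma_k$ make up the cone $\Gamma_j$ of $W$ if $j\geq1$, and all Hermitian forms on $W$ if $j\leq0$. The latter is impossible, since there are elements of $\cP$ supported in $W$. So $\xi\in\overline{\Gamma_j}$, and Lemma~\ref{lem:face} applies on $W$. Either $\nu_\xi$ is directed by $\ker\xi$, or $P$ is constant $\nu_\xi$-almost everywhere. In the second case this constant has rank less than $d$, because $\nu_\xi(E)>0$. Both alternatives contradict the choice of $d$.

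\medskip
\noindent\textbf{Step 2.} \emph{A lower bound transverse to $W$.}

Suppose that $TH\neq W$. Choose a real unit vector $e\in TH$ orthogonal to $W$, and let $W'=W\oplus\mathbf{C}e$. By Step 1 there is $\kappa>0$ such that
\[
E=\{\rho_h\geq2\kappa,\ P\geq\kappa\text{ on }W\}
\]
has positive measure. Put $r=\sqrt t$, and let $r\leq|y|\leq r_0$ for a small fixed $r_0$. Then $\rho_h(x+y,P)\geq\kappa$ on $E$.

By \eqref{eq:A} and Chebyshev's inequality, the integrand in \eqref{eq:A} is at most $C|y|^2$ on a subset of $E$ of measure at least $\nu(E)/2$. On that subset Lemma~\ref{lem:gain} gives $\lambda_{d+1}(A(x+y))\geq c/|y|$. By Lemma~\ref{lem:rho}(d) we get there
\[
\tr_{W'}A(x+y)>c'/|y|.
\]
Lemma~\ref{lem:abp} shows that this inequality holds for $x$ in a subset of $Y$ whose Haar measure is bounded below. Also $\tr_{W'}A\geq0$ everywhere.

Let $U\leq0$ be the average of $u$ over translations by $H$. Its derivatives along $W$ and along $e$ vanish, so $\tr_{W'}\ddbar U$ is a fixed positive multiple of $\partial_{Je}^2U$. Averaging the last inequality over $Y$ therefore gives
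\begin{equation}\label{eq:low}
\partial_{Je}^2U(x_0+y)\geq\frac{c}{|y|}-C\qquad\text{for }r\leq|y|\leq r_0.
\end{equation}
In the same way $\tr_{W\oplus\mathbf{C}e'}A\geq0$ for every $e'\perp W$, which gives $\ddbar U\geq-C\omega_0$ on $M$. In particular $\partial^2_{Je}U\geq-C$.

\medskip
\noindent\textbf{Step 3.} \emph{The contradiction.}

Fix $|y|\leq r$, and consider $w(s)=-U(x_0+y+sJe)$ for $s\in\mathbf{R}$. We have $w\geq0$ and $w''\leq C$, and hence $(w')^2\leq2Cw$. Integrating \eqref{eq:low} from $s=2r$ to $s=r_0/2$ gives
\[
w'(2r)-w'(r_0/2)\geq c\log(1/r)-C.
\]
For small $r$ it follows that
\[
w(2r)+w(r_0/2)\geq c\log^2(1/r).
\]
This holds for all $|y|\leq r$. However, $U$ is quasi-plurisubharmonic and bounded in $L^1$, uniformly in $t$. By convexity of its means in $\log r$, its mean over any ball of radius $r$ is at least $-C\log(1/r)$. Averaging over $y$ and letting $r\to0$ gives a contradiction. So $TH=W$, and $H$ is a complex subtorus.
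\end{proof}

\section{Existence results}\label{sec:exist}

\begin{proof}[Proof of Theorems~\ref{thm:leaves} and~\ref{thm:tori}]
If $(u,c)$ solves \eqref{eq:main}, take $\overline u=u$ and $c_0=c$. Adding to $\chi_u$ a non-zero semipositive form which vanishes on $W$ strictly increases $F$. So $u$ is a subsolution at level $h+c$ along every proper subspace $W$.

Conversely, suppose that $\overline u$ and $c_0$ are given. Following Guo--Song~\cite{GS}, consider
\[
F(\chi_u)=h_s:=(1-s)F(\chi_{\overline u})+s(h+c_0)+b_s,\qquad s\in[0,1],
\]
with unknowns $u$ and $b_s\in\mathbf{R}$. There is a solution for $s=0$. The linearized operator is elliptic with no zeroth order term, so its image is complementary to the constants. The set of solvable $s$ is therefore open. Evaluating at the maximum and minimum of $u-\overline u$ gives $-C\leq b_s\leq0$. In particular $h_s\leq h+c_0$.

Suppose that the equation is solvable for $s_j\to s$. Along a subsequence $h_{s_j}$ converges smoothly to some $h_*\leq h+c_0$. The solutions show that $h_*$ satisfies \eqref{eq:star}.

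Assume that there is no $\mathcal{C}$-subsolution at level $h_*$. By Proposition~\ref{prop:dual} there is a null measure for $h_*$. In the setting of Theorem~\ref{thm:leaves} we may take it to be directed by a hyperplane, by Proposition~\ref{prop:hyper}. In the setting of Theorem~\ref{thm:tori} we may take it as in Proposition~\ref{prop:closed}. The given subsolutions at level $h+c_0$ are also subsolutions at level $h_*$, which contradicts the second part of Proposition~\ref{prop:dual}.

So there is a $\mathcal{C}$-subsolution at level $h_*$. By \cite[Theorem 2]{Sz} and the Schauder estimates, the normalized solutions converge along a subsequence to a solution for the parameter $s$. Hence we can solve up to $s=1$.
\end{proof}

On a simple torus the condition in Theorem~\ref{thm:tori} holds as soon as $\chi$ is admissible: take $\overline u=0$ and $c_0$ large. We have $f^{(p)}_i=e^{pf^{(p)}}\lambda_i^{-p-1}$, so $f^{(p)}$ satisfies (Q) for $p\leq2$. This proves Theorem~\ref{thm:sharp}(a).

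\begin{proof}[Proof of Corollary~\ref{cor:quot}]
It is standard that $f=\log(\sigma_k/\sigma_l)$ satisfies (i)--(iii) on $\Gamma_k$, so we only need to check (Q). Write $f=\sum_{j=l+1}^k\log q_j$, where $q_j=\sigma_j/\sigma_{j-1}$. The $q_j$ decrease with $j$. Hence for $f\in I$ we have $q_{l+1}\geq c$ and $q_k\leq C$, with $C\geq1$.

Fix $i$ and write $z=\lambda_i$. Let $\sigma_j'$ be the symmetric functions of the other entries, and set $m_j=\sigma'_{j-1}/\sigma'_{j-2}>0$ for $2\leq j\leq k$. By Newton's inequality there is $\theta=\theta(n)>0$ such that
\[
\frac{\partial q_j}{\partial z}=\frac{(\sigma'_{j-1})^2-\sigma'_j\sigma'_{j-2}}{\sigma_{j-1}^2}\geq\theta\Big(\frac{m_j}{m_j+|z|}\Big)^2 .
\]
As $z\to\infty$ the function $q_j$ increases to $m_j$, so $q_j\leq m_j$. The function $q_{j-1}$ is increasing in $z$, equals $m_j$ at $z=0$, and is at most $m_j+z$ for $z\geq0$. Thus $q_{j-1}\leq m_j+|z|$.

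Let $j\geq l+1$ be the first index with $q_j\leq C+2|z|$. If $j=l+1$, then
\[
f_i\geq\frac{\theta q_j}{(q_j+|z|)^2}\geq c(1+|z|)^{-2}.
\]
If $j>l+1$, then $m_j\geq|z|$, and so $f_i\geq\theta/(4q_j)\geq c(1+|z|)^{-1}$. In both cases (Q) holds.
\end{proof}

\section{A Levi-flat obstruction}\label{sec:ex}

We prove parts (b) and (c) of Theorem~\ref{thm:sharp}. Let $p>2$, and write $G(A)=\sum\lambda_i(A)^{-p}=e^{-pF(A)}$. This is decreasing in $A$ and increasing in $\alpha$.

Choose two homomorphisms $x,y:M\to\mathbf{R}/2\pi\mathbf{Z}$ with $\partial x\wedge\partial y\neq0$. Choose linear coordinates in which $x=z_1+\bar z_1$ and $y=z_2+\bar z_2$. We represent $x$ in $[-\pi,\pi]$, and identify forms with matrices in these coordinates. Let $W=\{z_1=0\}$, and let $G_W$ be the analog of $G$ for restrictions to $W$.

For a constant $K>0$ put
\[
S(x)=K(1-\cos x)^{-1/p}.
\]
This is integrable since $p>2$; denote its mean by $\overline S$. Let $w(x)$ be a periodic solution of $w''=S-\overline S$. It is $C^1$, and smooth for $x\neq0$.

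Let $u$ be any smooth function with $\chi_u>0$. We use two observations.
\begin{enumerate}
\item At a maximum point of $u$ on the compact hypersurface $\{x=0\}$ we have $\chi_u|_W\leq\chi|_W$. By interlacing of eigenvalues, $G(\chi_u)>G_W(\chi)$ at that point.
\item The maximum of $w-u$ on $M$ is not attained on $\{x=0\}$, because $w''\to\infty$ there. At a maximum point we have $\chi_u\geq\chi_w$, and so $G(\chi_u)\leq G(\chi_w)$, provided that $\chi_w>0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Take $K=1$, $\alpha=I$, $\chi=\operatorname{diag}(\overline S,1,\dots,1)$ and $e^{-ph}=n-\cos x$. Then $G_W(\chi)=n-1$ and $G(\chi_w)=n-\cos x$. A solution satisfies $G(\chi_u)=e^{-pc}(n-\cos x)$. Observation (1) gives $c<0$, while (2) gives $c\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
We will construct K\"ahler metrics such that $G_W(\chi)=n-1$ on $\{x=0\}$, while $\chi_w>0$ and $G(\chi_w)\leq n-1$ for $x\neq0$. By (1) and (2), $G(\chi_u)$ then cannot be constant.

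For $a>1$ and $b>0$, consider the forms on $W$ given by
\[
\alpha_W=\begin{pmatrix}a&1\\1&1\end{pmatrix}\oplus I_{n-3},\qquad
\chi_W=\begin{pmatrix}b&0\\0&1\end{pmatrix}\oplus I_{n-3}.
\]
Then $G_W=\mu_1^p+\mu_2^p+n-3$, where
\[
\mu_1+\mu_2=1+\frac ab,\qquad \mu_1\mu_2=\frac{a-1}{b}.
\]
The function $\mu_1^p+\mu_2^p$ has negative $b$-derivative, and decreases from $\infty$ to $1$ as $b$ increases. So the equation $G_W=n-1$ defines a smooth function $b=B(a)$.

We claim that $B$ is not affine. Its graph contains a point for each $\mu_2\in(0,1)$, with $\mu_1=(2-\mu_2^p)^{1/p}$, namely
\[
b^{-1}=(\mu_1-1)(1-\mu_2),\qquad a=1+b\mu_1\mu_2.
\]
An affine relation between $a$ and $b$ would give one between $\mu_1+\mu_2$ and $\mu_1\mu_2$. Then $\mu_1$ would be a non-constant fractional linear function of $\mu_2$. This is impossible, since $\mu_1$ stays bounded and $d\mu_1/d\mu_2\to0$ as $\mu_2\to0$.

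Choose $a_0$ with $B''(a_0)\neq0$, and let $m(\theta)$ be the mean in $y$ of $B(a_0+\theta\cos y)$. Then $m'(\theta_0)\neq0$ for small $\theta_0>0$. Set $\theta(x)=\theta_0-\epsilon(1-\cos x)$, where $\epsilon$ is small and has the sign of $m'(\theta_0)$. Define
\[
a=a_0+\theta(x)\cos y,\qquad b=B(a)+m(\theta_0)-m(\theta(x)).
\]
Then $b\geq B(a)+cx^2$, with $b=B(a)$ at $x=0$. Hence
\begin{equation}\label{eq:slack}
G_W\leq n-1-cx^2,\quad\text{with equality at }x=0.
\end{equation}

The means of $a$ and $b$ in $y$ do not depend on $x$, and both functions are even in $x$. So there are smooth functions $\phi(x,y)$ and $\psi(x,y)$, even in $x$, with $\phi_{yy}=a-a_0$ and $\psi_{yy}=b-m(\theta_0)$. Add $\ddbar\phi$ and $\ddbar\psi$ to suitable constant block diagonal forms with large $1\bar1$ entries. We obtain K\"ahler metrics $\alpha$ and $\chi'$ which restrict to $\alpha_W$ and $\chi_W$. Their only entries linking $z_1$ to $W$ are $\phi_{xy}$ and $\psi_{xy}$, and these are $O(|x|)$.

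Let $\chi=\chi'+\overline S\sqrt{-1}\,dz_1\wedge d\bar z_1$, so that $\chi_w=\chi'+S\sqrt{-1}\,dz_1\wedge d\bar z_1$. For any $R>0$, the Cauchy--Schwarz inequality gives
\[
\alpha\leq(C+R)\oplus(1+Cx^2/R)\,\alpha_W,\qquad
\chi_w\geq(S-R)\oplus(1-Cx^2/R)\,\chi_W,
\]
with $C$ independent of $R$ and $K$. For large $R$, and $K$ large in terms of $R$, we obtain from \eqref{eq:slack} that
\[
G(\chi_w)\leq\Big(\frac{C+R}{S-R}\Big)^p+\Big(1+\frac{C'x^2}{R}\Big)(n-1-cx^2).
\]
Fix $R$ so that the second term is at most $n-1-cx^2/2$. The first term is at most $C''K^{-p}x^2$. So $G(\chi_w)\leq n-1$ once $K$ is large, as required.
\end{proof}

\end{document}
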